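# Undulating Dark Matter from an Exact Shift Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Undulating dark matter scatters at a rate that oscillates with an ultralight axion-like field. In the original proposal the field modulates a coupling, loops of that coupling lift its mass, and naturalness severely limits the signal. We show that the same signal arises if the field instead rotates the internal state of the dark matter. The interaction then generates no potential at any order. For electric dipole dark matter, with the original power counting, the largest natural rate grows by a factor $3\times10^2\,(m_\chi/{\rm MeV})^3\,(m_\phi/10^{-18}\,{\rm eV})$. We also construct a renormalizable model in which the field converts asymmetric dark matter into its antiparticle, and the naturalness bound disappears altogether. Interference between $Z$ and Higgs exchange then gives undulations of up to 100% at cross sections near the xenon limits. We derive conditions under which the required internal polarisation survives cosmological evolution, and give parameters that satisfy them.

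## I. Introduction

Time dependence is one of the few features that can separate a dark matter (DM) signal from a background of unknown size. The familiar annual and daily periods are fixed by the motion of the Earth. Davighi, McCullough and Tooby-Smith [1] observed that particle physics could supply a period of its own, and named such models undulating dark matter. In their example a Dirac fermion $\chi$ has an electric dipole moment (EDM) $d\sin(\phi/f)$, where $\phi$ is a dark axion oscillating in the halo, with $10^{-20}\lesssim m_\phi/{\rm eV}\lesssim10^{-15}$.

So light a field is easily destabilised. The dipole gives $\phi$ a mass at two loops. Even with a cutoff as low as $m_\chi$, Ref. [1] found that the amplitude of the undulating EDM must obey

$$
|d^{\rm eff}|\lesssim \frac{32\pi^2\sqrt{2r\rho}}{m_\chi^3}\approx2\times10^{-12}\,\mu_B\,\sqrt r\left(\frac{\rm MeV}{m_\chi}\right)^3 . \tag{1}
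$$

Here $\rho=0.3\,{\rm GeV/cm^3}$, and $r\lesssim0.1$ is the fraction of it carried by $\phi$. The natural scattering rate therefore falls as $m_\chi^{-6}$.

The leading remedy for problems of this kind is a $\mathbb Z_N$ symmetry among copies of the matter fields, which postpones the potential to order $N$ in the coupling [2,3]. Most recently, Delaunay, Lee, Yin and Yu [4] used unequally populated copies to obtain naturally mass-varying DM. Their example, with a 10% variation and $m_\phi=10^{-20}$ eV, has $N=46$. We know of no application to undulating scattering, and no improvement of Eq. (1).

We take a different route. The vacuum energy sums over all DM states, whereas a detector samples only those that are occupied. If $\phi$ merely rotates these states into each other, the vacuum energy is exactly constant while the scattering rate undulates. Two states suffice. We give a dipole model that replaces Eq. (1) by a parametrically weaker bound, and a renormalizable model that has no such bound.

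Several ingredients are borrowed. Unequal populations play a similar role in Ref. [4]. Ultralight fields can modulate neutrino and quark mixing [5], and derivative couplings imprint phases on propagating neutrinos [6]. Oscillations of asymmetric DM driven by a constant mass splitting were studied in Ref. [7]. Vector–scalar interference is known to distinguish DM from its antiparticle [8]. Our flavour $SU(2)$ works like the one Voloshin introduced for neutrinos [9]. The new results are the undulation mechanism, its two realisations, and the analysis of its survival.

Section II presents the mechanism, Sec. III its cosmology, and Sec. IV the signal. Appendix A contains the renormalizable model, and Appendix B treats a small mass splitting.

## II. A shift-symmetric effective theory

Let the DM have two internal states $|1\rangle$ and $|2\rangle$, in addition to spectator labels such as spin. Write $\theta=\phi/f$. We require its interactions with the Standard Model (SM) to be diagonal in the basis

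$$
|+\rangle=\cos\theta\,|1\rangle+\sin\theta\,|2\rangle,\qquad |-\rangle=-\sin\theta\,|1\rangle+\cos\theta\,|2\rangle, \tag{2}
$$

with $\theta$-independent scattering rates $R_\pm$. If the halo has density matrix $\frac12(1+\mathbf P\cdot\boldsymbol\tau)$ in the fixed basis, the observed rate is

$$
R(t)=\bar R\,\big[1+a\,\mathbf P\cdot\hat{\mathbf n}(\theta(t))\big],\qquad \hat{\mathbf n}=(\sin2\theta,\,0,\,\cos2\theta), \tag{3}
$$

where $\bar R=(R_++R_-)/2$ and $a=(R_+-R_-)/(R_++R_-)$. Free, degenerate particles keep their polarisation $\mathbf P$, so the rate undulates as $\hat{\mathbf n}$ turns.

### An undulating dipole

Take two neutral Dirac fermions, define $\chi_\pm$ from $\chi_{1,2}$ as in Eq. (2), and let

$$
\mathcal L=\tfrac12(\partial\phi)^2-\tfrac12m_\phi^2\phi^2+\sum_{j=1,2}\bar\chi_j(i\gamma^\mu\partial_\mu-m_\chi)\chi_j-\Delta\,\bar\chi_+\chi_+-\frac d2\,\bar\chi_+\sigma^{\mu\nu}i\gamma_5\chi_+F_{\mu\nu}. \tag{4}
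$$

Here $R_-=0$ and $a=1$. Summed over final flavours, a particle in the state $|2\rangle$ scatters exactly as if its EDM were $d\sin(\phi/f)$. This is the signal of Ref. [1].

The quantum corrections, however, are different. Change variables from $\chi_{1,2}$ to $\chi_\pm$. This is a vector-like rotation of gauge-neutral fields, so it has unit Jacobian. Apart from its mass term and kinetic term, $\phi$ then appears only in

$$
i\,\partial_\mu\theta\,\big(\bar\chi_-\gamma^\mu\chi_+-\bar\chi_+\gamma^\mu\chi_-\big). \tag{5}
$$

For $m_\phi=0$ a constant shift of $\phi$ is therefore an exact symmetry. Every correction to its potential is proportional to $m_\phi^2$, whatever the values of $d$, $\Delta$ and the cutoff. In the fixed basis, the two-loop vacuum graph behind Eq. (1) now carries the flavour factor $\cos^4\theta+2\cos^2\theta\sin^2\theta+\sin^4\theta=1$.

A milder constraint remains. The state follows $\hat{\mathbf n}$ adiabatically, and the undulation is lost, if the splitting $\Delta$ is too large. Appendix B shows that $|\Delta|\ll m_\phi$ is sufficient. A small $\Delta$ is technically natural, because $d=\Delta=0$ restores a $U(2)$ symmetry. With the cutoff at $m_\chi$, as in Ref. [1], the one-loop self-energy gives $|\Delta|\sim d^2m_\chi^3/16\pi^2$. Requiring $|\Delta|\le0.1\,m_\phi$, we obtain

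$$
d\lesssim4\pi\sqrt{\frac{0.1\,m_\phi}{m_\chi^3}}\approx1.3\times10^{-11}\,\mu_B\left(\frac{m_\phi}{10^{-18}\,{\rm eV}}\right)^{1/2}\left(\frac{\rm MeV}{m_\chi}\right)^{3/2}. \tag{6}
$$

This bound does not depend on $r$. Relative to Eq. (1), the largest natural rate increases by

$$
\frac{0.1\,m_\phi m_\chi^3}{128\pi^2r\rho}\approx3\times10^2\left(\frac{m_\chi}{\rm MeV}\right)^3\frac{m_\phi}{10^{-18}\,{\rm eV}}\;\frac{0.1}{r}. \tag{7}
$$

Equations (1) and (6) are power-counting estimates made with the same rules. Both tighten if the cutoff is raised.

### Removing the bound

To eliminate Eq. (6), the degeneracy must also follow from an exact symmetry. This restricts the interaction.

Suppose the DM states form an irreducible set under $CPT$ and internal symmetries that act trivially on the SM. The spin-averaged rate is a Hermitian matrix on these states and commutes with the internal symmetries. For one-photon exchange with an unpolarised, isotropic, parity-even target, it is built from the symmetric part of $\langle J^\mu J^\nu\rangle$. The current enters twice, so the matrix also commutes with $CPT$. Its eigenspaces are then invariant, and irreducibility makes it a multiple of the identity. Thus $a=0$ for any set of electromagnetic form factors.

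The way out is a rate that is odd under $CPT$ acting on the DM alone. This is allowed, since the detector is made of matter. We therefore take $|+\rangle$ to be a particle and $|-\rangle$ an antiparticle, and let scalar and vector exchange interfere.

Appendix A realises this with a pair of complex singlet scalars that mix with inert electroweak doublets of mass $M$ through a trilinear coupling $\kappa$. We show there that the $\phi$ potential and the splitting $\Delta$ both vanish by symmetry. For a nucleus of mass number $A$ and weak charge $Q_w=A-Z-(1-4s_W^2)Z$,

$$
R_\pm\propto(Ag_h\pm Q_wg_Z)^2,\qquad g_Z=\frac{\kappa^2}{4M^4},\qquad g_h=\left(\frac{\kappa^2}{M^2}-\lambda_\Phi\right)\frac{f_Nm_N}{2m_\chi m_h^2}. \tag{8}
$$

Here $f_N\simeq0.30$, and $\lambda_\Phi$ is a direct Higgs portal coupling. The asymmetry and the mean cross section per nucleon are

$$
a=\frac{2x}{1+x^2},\qquad x=\frac{Ag_h}{Q_wg_Z},\qquad \bar\sigma_n=\frac{\mu_n^2}{\pi}\left[g_h^2+\frac{Q_w^2}{A^2}g_Z^2\right], \tag{9}
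$$

where $\mu_n$ is the DM–nucleon reduced mass. For xenon and $\lambda_\Phi=0$,

$$
x\simeq0.63\left(\frac{M}{\rm TeV}\right)^2\frac{100\ {\rm GeV}}{m_\chi}. \tag{10}
$$

The two amplitudes are thus comparable for weak-scale doublets, independently of $\kappa$. No cancellation is needed, since $a\ge0.6$ for $1/3\le x\le3$. The size of $\bar\sigma_n$ has no bearing on the naturalness of $m_\phi$.

## III. Survival of the polarisation

The local amplitude of $\theta$ is

$$
\theta_0=\frac{\sqrt{2r\rho}}{m_\phi f}\approx\frac{7\times10^5\,{\rm GeV}}{f}\,\frac{10^{-18}\,{\rm eV}}{m_\phi}\sqrt{\frac r{0.1}}. \tag{11}
$$

A large undulation needs $\theta_0\gtrsim1$, and we use $\theta_0=1$ and $r=0.1$ in examples.

We assume that $\phi$ is produced by misalignment. In the radiation era the regular solution of its equation of motion is proportional to $t^{-1/4}J_{1/4}(m_\phi t)$. It starts as $\theta_i(1-m_\phi^2t^2/5)$ and later oscillates with amplitude

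$$
\Theta(t)=0.86\,\theta_i\,(m_\phi t)^{-3/4}. \tag{12}
$$

Equating $\frac12m_\phi^2f^2\Theta^2$ to $r\,(0.44\,{\rm eV})\,s$, with $s$ the entropy density, gives

$$
\theta_i\approx6\times10^9\,\theta_0\left(\frac{m_\phi}{10^{-18}\,{\rm eV}}\right)^{3/4}. \tag{13}
$$

The excursion $f\theta_i\approx4\times10^{15}$ GeV at this mass is sub-Planckian, but spans many periods of the coupling. This is consistent in Eq. (4), where the mass term is a soft breaking. It can originate in a clockwork [10] or in monodromy [11]. We also assume an inflationary Hubble scale well below $f$, so that $\theta_i$ is uniform to much better than a radian.

Because $\theta_i$ is so large, $\hat{\mathbf n}$ starts to turn long before $\phi$ oscillates. With $\hat{\mathbf n}_i=\hat{\mathbf n}(\theta_i)$,

$$
|\hat{\mathbf n}\times\hat{\mathbf n}_i|=|\sin2(\theta-\theta_i)|\le\min(1,t^2/t_*^2),\qquad t_*=\frac1{m_\phi}\sqrt{\frac5{2\theta_i}}. \tag{14}
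$$

For $g_*=10.75$, the temperature at $t_*$ is

$$
T_*\approx7.5\ {\rm MeV}\;\theta_0^{1/4}\left(\frac{m_\phi}{10^{-18}\,{\rm eV}}\right)^{11/16}. \tag{15}
$$

DM created in the state $|+\rangle$ at $T\gg T_*$ has $\mathbf P=\hat{\mathbf n}_i$. In the dipole model freeze-in does this automatically, since photons produce only $\chi_+$. In the renormalizable model it is the usual initial condition of asymmetric DM [12].

The plasma subsequently acts on $\mathbf P$ through the Bloch equation [7,13]

$$
\dot{\mathbf P}=L_t\mathbf P\equiv V\,\hat{\mathbf n}\times\mathbf P-\Gamma\,\big[\mathbf P-\hat{\mathbf n}(\hat{\mathbf n}\cdot\mathbf P)\big]. \tag{16}
$$

Here $V$ is the difference between the forward-scattering potentials of the two states. The damping $\Gamma$ is half the collision rate computed with the difference of their amplitudes. Interactions common to both states drop out.

This equation can be bounded without solving it. For any vector $\mathbf p$, we have $\mathbf p\cdot L_t\mathbf p\le0$, so the evolution never increases lengths. The deviation $\boldsymbol\delta=\mathbf P-\hat{\mathbf n}_i$ starts at zero and obeys $\dot{\boldsymbol\delta}=L_t\boldsymbol\delta+L_t\hat{\mathbf n}_i$. The source has length $\sqrt{V^2+\Gamma^2}\,|\hat{\mathbf n}\times\hat{\mathbf n}_i|$. Hence

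$$
|\boldsymbol\delta|\le\int_0^\infty dt\,(|V|+\Gamma)\min(1,t^2/t_*^2)=\frac43\,\frac{|V|+\Gamma}{H}\bigg|_{T_*}. \tag{17}
$$

The last step holds for terms scaling as $T^3$ or $T^5$ at constant $g_*$, since either integral gives $\frac83t_*$ and $H=1/2t$. The polarisation therefore survives if the state-dependent interactions have decoupled by $T_*$.

For the dipole, the cross section on relativistic electrons is $\alpha d^2$ times a Coulomb logarithm of about 6, so $\Gamma\sim\alpha d^2T^3$. The potential is no larger, because the spin-averaged forward amplitude on real photons cancels between the direct and crossed graphs. This gives the estimate

$$
|\boldsymbol\delta|\lesssim2\times10^{-6}\,\frac{T_*}{\rm MeV}\left(\frac d{10^{-12}\mu_B}\right)^2. \tag{18}
$$

The splitting $\Delta$ acts at all times and needs the separate treatment of Appendix B. It preserves $P_3=\cos2\theta_i$ up to $O(\Delta/m_\phi)$, while the other components average to zero in the halo if $|\Delta|\gg H_0$.

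In the renormalizable model $V$ dominates. We assume lepton asymmetries comparable to the baryon asymmetry, and take a net weak charge density of $5n_B$. Appendix A then gives

$$
|\boldsymbol\delta|\lesssim0.012\,\frac{T_*}{\rm MeV}\,\frac{g_Z}{10^{-9}\,{\rm GeV}^{-2}}. \tag{19}
$$

## IV. Detecting the undulation

### Existing constraints and benchmarks

In the dipole model, pair production of $\chi_+$ does not depend on $\theta$. The stellar, supernova, nucleosynthesis and collider limits on a constant EDM [1,14,15] therefore apply directly to $d$. Direct detection limits apply to the time-averaged rate.

The freeze-in abundance follows from $\sigma(e^+e^-\to\chi_+\bar\chi_+)=\alpha d^2/6$ [14] and $n_{e^\pm}=0.183\,T^3$. For instantaneous reheating to $T_{\rm RH}\gg m_\chi$,

$$
\frac{n_\chi}{s}=\int_0^{T_{\rm RH}}\frac{dT}{T}\,\frac{2n_{e^+}n_{e^-}\sigma}{sH}\approx2.2\times10^{-3}\,\alpha d^2M_{\rm Pl}T_{\rm RH}, \tag{20}
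$$

where $M_{\rm Pl}$ is the reduced Planck mass. The observed density requires

$$
d\approx3.4\times10^{-12}\mu_B\left(\frac{\rm MeV}{m_\chi}\right)^{1/2}\left(\frac{10\,{\rm MeV}}{T_{\rm RH}}\right)^{1/2}.
$$

Muons and pions change this by a factor of order one at higher temperatures. A fraction of order $T_*/T_{\rm RH}$ is produced after $\hat{\mathbf n}$ starts to turn and is unpolarised.

The following points give the relic density and satisfy Eq. (6). For both, Eq. (18) is below $10^{-4}$.

| $m_\chi$ | $d/\mu_B$ | $m_\phi$ | $T_{\rm RH}$ | $T_*$ | $\Delta/m_\phi$ | Rate relative to Eq. (1) |
|---|---|---|---|---|---|---|
| 1 MeV | $3.4\times10^{-12}$ | $10^{-19}$ eV | 10 MeV | 1.5 MeV | 0.06 | 20 |
| 10 MeV | $4\times10^{-13}$ | $10^{-18}$ eV | 70 MeV | 7.5 MeV | 0.09 | $3\times10^5$ |

For the renormalizable model, with $\lambda_\Phi=0$ and a xenon target, Eqs. (8), (9) and (19) give:

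| $m_\chi$ | $M$ | $\kappa$ | $\bar\sigma_n$ (cm$^2$) | $a$ | $m_\phi$ | Period | Bound on $\lvert\boldsymbol\delta\rvert$ |
|---|---|---|---|---|---|---|---|
| 6 GeV | 300 GeV | 10 GeV | $4.8\times10^{-46}$ | 1.00 | $10^{-19}$ eV | 11 h | 0.06 |
| 100 GeV | 1 TeV | 25 GeV | $1.2\times10^{-48}$ | 0.90 | $10^{-17}$ eV | 7 min | 0.07 |

Longer periods reduce $|\boldsymbol\delta|$. The cross sections lie within a factor of a few of the XENONnT and LZ limits in Refs. [16,17]. Stronger limits can be met by lowering $\kappa$, which leaves $a$ unchanged. For the lighter point, the invisible Higgs width $(\kappa/M)^4v^2/8\pi m_h$ gives a branching ratio of 0.6%.

For comparison, Eq. (1) allows only $d\lesssim10^{-23}\sqrt r\,\mu_B$ at 6 GeV. The corresponding proton cross section is of order $\alpha d^2/v_\chi^2\lesssim10^{-65}\,{\rm cm}^2$, about twenty orders of magnitude below our benchmark.

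### The shape of the signal

Insert $\theta=\theta_0\cos m_\phi t$ into Eq. (3) and use the Jacobi–Anger expansion. The harmonic at frequency $km_\phi$ has amplitude

$$
C_k=2a\bar R\,|J_k(2\theta_0)|\times\begin{cases}|P_1|,&k\ \text{odd},\\ |P_3|,&k\ \text{even}.\end{cases} \tag{21}
$$

The dipole model has only even harmonics, with $P_3=\cos2\theta_i$. In the renormalizable model $(P_1,P_3)\simeq(\sin2\theta_i,\cos2\theta_i)$. For $\theta_0\ge\pi/2$ its rate sweeps the whole range from $(1-a)\bar R$ to $(1+a)\bar R$, for every initial angle. The ratios $C_3/C_1$ and $C_4/C_2$ each depend only on $\theta_0$, which provides a consistency test.

The standard Rayleigh statistic $2|\sum_je^{i\omega t_j}|^2/N$ searches for these lines among $N$ events without knowledge of a steady background rate. For uniform live time it is asymptotically $\chi^2$-distributed with two degrees of freedom. A line adds a non-centrality $(C_k\mathcal E)^2/2N$, where $\mathcal E$ is the exposure.

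As an example, $a=P_1=\theta_0=1$ gives $C_1=1.15\,\bar R$. Scanning $10^4$ frequencies at a global $p$-value of $10^{-3}$ sets the threshold at 32, which about 50 background-free events would reach. The test is also relevant to the 6 GeV benchmark, which lies in the solar neutrino fog. There, added exposure has already brought diminishing returns to time-integrated searches [18].

### Detecting the dark axion

Both models have a symmetry that reverses $\phi$ and acts trivially on the SM. In Eq. (4) it is $\phi\to-\phi$, $\chi_2\to-\chi_2$. Linear couplings of $\phi$ to ordinary matter are therefore absent. The low value of $f$ does not conflict with conventional axion searches, and the undulation is the principal laboratory sign of the field.

## V. Summary

The naturalness bound on undulating dark matter can be avoided if the dark axion rotates the DM state. For an EDM, Eq. (1) is replaced by Eq. (6), and freeze-in supplies the polarisation. When the rotation connects particles to antiparticles, symmetry protects both the axion mass and the degeneracy. A renormalizable theory then gives undulations of order one at cross sections near present limits.

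The two results have different scope. Like its predecessor, the dipole bound assumes a low cutoff. The protection in the renormalizable model holds for any cutoff that respects its global symmetries, but we have taken the DM asymmetry as an initial condition. Both models need a large field range and $f\lesssim\sqrt{2r\rho}/m_\phi$. We have not addressed the breaking of global symmetries by gravity, or the hierarchy problem of the heavier scalars.

The signal is no longer confined to the lightest DM candidates. Searches for unknown periods are as well motivated in nuclear recoil data as in electron recoil data.

## Appendix A: A renormalizable model

### 1. Fields and symmetries

Introduce complex singlets $X_i$ and electroweak doublets $D_i$ with the hypercharge of the Higgs field $\Phi$. The index $i=1,2$ transforms under a global $SU(2)_F$. The conjugate $\tilde X_i=\epsilon_{ij}X_j^*$ is also an $SU(2)_F$ doublet. Add two real singlets with vacuum value $\sigma_1+i\sigma_2=fe^{i\theta}$. The relevant potential is

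$$
U=m_X^2X^\dagger X+M^2D^\dagger D+\lambda_\Phi X^\dagger X\,\Phi^\dagger\Phi+\lambda\big[(D_i^\dagger\Phi)(\sigma_1X_i+\sigma_2\tilde X_i)+{\rm h.c.}\big]. \tag{A1}
$$

Besides $SU(2)_F$, we impose two symmetries:

- an $SO(2)$ that rotates $(\sigma_1,\sigma_2)$ and $(X,\tilde X)$ through the same angle;
- a $\mathbb Z_4$ acting as $X\to iX$, $D\to iD$, $\sigma_2\to-\sigma_2$.

The $SO(2)$ is well defined because the tilde operation squares to $-1$. It preserves the kinetic term because $X^\dagger\tilde X=0$.

The only non-derivative $SU(2)_F$ invariant of $X$ alone is $X^\dagger X$, which has the full $O(4)$ symmetry of its four real components. The $\mathbb Z_4$ forbids the two other $SO(2)$-invariant quartics that could distinguish these components. These are the coupling to $\sigma_1\tilde X-\sigma_2X$ and the product of flavour-triplet bilinears of $X$ and $D$. All remaining allowed terms involve $X$ only through $X^\dagger X$.

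With the radial mode at its minimum, the last term of Eq. (A1) is

$$
\kappa\,(D_i^\dagger\Phi)X_{\theta i}+{\rm h.c.},\qquad X_\theta=\cos\theta\,X+\sin\theta\,\tilde X,\qquad\kappa=\lambda f. \tag{A2}
$$

At fixed $\theta$ there is a conserved DM number carried by $X_\theta$ and $D$. Its particles are the states $|+\rangle$ and its antiparticles are the states $|-\rangle$. Since $X_{\theta1}=\cos\theta\,X_1+\sin\theta\,X_2^*$, changing $\theta$ rotates one into the other as in Eq. (2). The $SU(2)_F$ index is a spectator.

### 2. Exact statements

*No potential is generated.* The $SO(2)$ acts only on neutral scalars and has no anomaly, so all constant values of $\theta$ are equivalent.

To supply the mass, identify $\sigma_1+i\sigma_2$ with the first field $\Sigma_0$ of a clockwork chain [10], with couplings $\Sigma_j^\dagger\Sigma_{j+1}^3+{\rm h.c.}$ The $\mathbb Z_4$ conjugates every $\Sigma_j$. A soft linear term for the last field $\Sigma_K$ gives a potential proportional to $\cos(\theta/3^K)$, and $K\approx22$ accommodates Eq. (13). This term is the only breaking of the shift symmetry, so it is multiplicatively renormalized.

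*The degeneracy is exact.* At any constant $\theta$, $SU(2)_F$ is unbroken. It makes the two lightest particles degenerate, and $CPT$ gives their antiparticles the same mass. Hence $\Delta=0$ to all orders, including SM $CP$ violation and the soft breaking.

*The rotation has no memory of the path.* At first order in derivatives of $\theta$, the symmetries allow one bilinear, $\partial_\mu\theta\,X_\theta^T\epsilon\,\partial^\mu X_\theta+{\rm h.c.}$ It generates a rotation about a fixed axis, through an angle proportional to the net change of $\theta$. Mixing and loops only rescale its coefficient, which we absorb into $f$. Higher-derivative terms are suppressed by powers of $\dot\theta/M$, and $|\dot\theta|\lesssim\theta_im_\phi<10^{-5}$ eV for our benchmarks.

### 3. Scattering

For $M^2\gg m_X^2,\kappa v$, the light state contains an admixture $\sin\vartheta=\kappa v/\sqrt2M^2$ of the neutral component of $D$. Neglecting quartic couplings of $D$ to $\Phi$, its mass is

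$$
m_\chi^2=m_X^2+\tfrac12\left(\lambda_\Phi-\kappa^2/M^2\right)v^2 . \tag{A3}
$$

Its coupling to the Higgs boson is $\partial m_\chi^2/\partial v$, and that of a nucleon is $f_Nm_N/v$. With the non-relativistic normalisation $1/2m_\chi$, Higgs exchange gives the contact potential $g_h$ of Eq. (8). It is the same for particles and antiparticles.

The light state also has weak isospin $-\frac12\sin^2\vartheta$. Exchange of a $Z$ with a neutron gives the potential $\pm G_F\sin^2\vartheta/\sqrt2=\pm\kappa^2/4M^4=\pm g_Z$. For a proton this is multiplied by $-(1-4s_W^2)$. Summing coherently over the nucleus gives Eq. (8).

In a neutral plasma the electron and proton potentials cancel, leaving

$$
V=2g_Z\Big[n_n-2\sum_\nu(n_\nu-n_{\bar\nu})\Big]. \tag{A4}
$$

Setting the bracket to $5n_B$, with $n_B=8.7\times10^{-11}s$, in Eq. (17) gives Eq. (19).

A chiral fermion of energy $E\ll m_\chi$ and coupling $g_f=T_3-Qs_W^2$ has a $Z$-exchange cross section $8g_Z^2g_f^2E^2/\pi$. The damping rate is twice the thermal collision rate. Including Pauli blocking,

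$$
\Gamma=\frac{56\pi}{15}\,g_Z^2T^5\sum_fg_f^2\approx10\,g_Z^2T^5 \tag{A5}
$$

for electrons and neutrinos. For both benchmarks $\Gamma/H<10^{-4}$ at $T_*$.

Galactic gas contributes $\int V\,dt\lesssim10^{-7}$. The Earth matters only for particles that cross it, which takes $t_\oplus\lesssim1$ min. Equation (16) implies $\frac{d}{dt}(\mathbf P\cdot\hat{\mathbf n})=\mathbf P\cdot\dot{\hat{\mathbf n}}$, so crossing alters $\mathbf P\cdot\hat{\mathbf n}$ by at most $4\theta_0m_\phi t_\oplus$. This is 0.04 for the lighter benchmark. For the heavier one, $\int V\,dt\approx0.4$ along a diameter. The first-order change in $\mathbf P$ is perpendicular to the plane of $\hat{\mathbf n}$, so the effect on $\mathbf P\cdot\hat{\mathbf n}$ is second order and at most about 0.1.

### 4. The initial asymmetry

The symmetric DM component can be removed in the usual way [12], by annihilation into a light unstable singlet coupled to $X^\dagger X$. This coupling is $O(4)$-invariant and affects none of the statements above.

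Emission of $\phi$ quanta violates DM number, at an estimated rate $10^{-3}\lambda^2T$ while $D$ is abundant. An asymmetry generated above $T\sim M$ therefore needs $\lambda\lesssim10^{-6}$. For our benchmark values of $\kappa$, this holds when $m_\phi\lesssim10^{-20}$ eV. At larger $m_\phi$ we assume that the asymmetry is generated at $T\ll M$.

## Appendix B: The effect of a mass splitting

In the dipole model, the internal state evolves with

$$
h=\frac\Delta2\,(\tau_3\cos2\theta+\tau_1\sin2\theta),\qquad\theta=\Theta(t)\cos\psi,\qquad\dot\psi=m_\phi . \tag{B1}
$$

Since $|\Delta|$ can greatly exceed $H_0$, we must check that flips of $\tau_3$ do not accumulate.

### 1. Constant amplitude

Consider the Floquet operator $-im_\phi\partial_\psi+h$. It commutes with the product of $\tau_3$ and the shift $\psi\to\psi+\pi$, a parity familiar from driven two-level systems [19]. At $\Delta=0$, each parity sector has exactly one level $km_\phi$ for each integer $k$. The perturbation has norm $|\Delta|/2$, so the gaps within a sector are at least $m_\phi-|\Delta|$ for every $\Theta$.

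The two $k=0$ states lie in opposite sectors and equal the eigenstates of $\tau_3$ up to $O(\Delta/m_\phi)$. At constant $\Theta$ there are therefore no secular flips at any order in $\Delta$. Flips require a changing amplitude.

### 2. The early Universe

To leading order in $\Delta/m_\phi$, the flip amplitude is

$$
\mathcal A=-\frac{i\Delta}{2}\int dt\,\sin2\theta . \tag{B2}
$$

We evaluate it by stationary phase, using Eq. (12).

At first the integral is dominated by the turning points of $\theta$, which are spaced by $\pi/m_\phi$. Each contributes at most $(|\Delta|/2m_\phi)\sqrt{\pi/\Theta}$. Adding their moduli up to time $t$ gives

$$
0.22\,\frac{|\Delta|}{m_\phi}\,\frac{(m_\phi t)^{11/8}}{\sqrt{\theta_i}}.
$$

We use this until $m_\phi t=\theta_i^{4/11}$, where it equals $0.22\,|\Delta|/m_\phi$.

After that time $\ddot\Theta\lesssim m_\phi^2$, and the contributions organise into separate resonances. Write

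$$
\sin2\theta=2\sum_{k\ \rm odd}(-1)^{(k-1)/2}J_k(2\Theta)\cos k\psi ,
$$

where $J_k(2\Theta)$ oscillates with envelope $(\pi\Theta)^{-1/2}$. The $k$th term is stationary once, when $2|\dot\Theta|=km_\phi$. Equation (12) gives $\Theta\ddot\Theta=\frac73\dot\Theta^2$, so its contribution is at most

$$
\frac{|\Delta|}{2\sqrt{\Theta\ddot\Theta}}=\sqrt{\frac37}\,\frac{|\Delta|}{k\,m_\phi}. \tag{B3}
$$

The sum runs over odd $k\le1.3\,\theta_i^{4/11}$. The last resonance, $k=1$, occurs before matter–radiation equality for the masses considered.

Even if all contributions add in phase,

$$
|\mathcal A|\lesssim4\,|\Delta|/m_\phi\qquad\text{for }\theta_i\le10^{12}. \tag{B4}
$$

For unrelated phases the root-mean-square value is $0.5\,|\Delta|/m_\phi$. The diagonal part of Eq. (B1) only changes these phases and shifts the resonant frequencies by at most $|\Delta|$.

### 3. Late times

After the last resonance $|\dot\Theta|$ falls far below $m_\phi$, and the evolution across the Floquet gap is adiabatic.

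In a halo, the field seen along a trajectory has frequencies $m_\phi(1+w)$ with $0\le w\lesssim10^{-5}$. Any flip amplitude is odd in $\theta$, because conjugating Eq. (B1) with $\tau_3$ reverses $\theta$. A product of an odd number $\ell$ of such fields contains only frequencies above $m_\phi(1-\ell w_{\max})$. It cannot resonate with a splitting $|\Delta|\ll m_\phi$ until order $\ell\sim10^5$, which is negligible for $\theta_0\sim1$.

Thus $P_3$ retains the value $\cos2\theta_i$ up to $O(\Delta/m_\phi)$. The other two components precess through the angle $\Delta\int J_0(2\Theta)\,dt$. For $|\Delta|\gg H_0$ this angle is large and depends on the trajectory, so they average to zero.
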